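# Piatetski-Shapiro's local L-factor and its exceptional poles for orthogonal groups of any rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piatetski-Shapiro's zeta integral for $PGSp_4=SO_5$ makes sense for $SO_m$, $m\ge5$. Over a $p$-adic field, we prove that the greatest common divisor of these integrals, taken over good sections, is the Langlands $L$-factor. This holds for every irreducible representation and every irreducible Bessel datum on $SO_{m-3}$. We also prove that exceptional poles correspond exactly to periods. Both results were known for $m=5$ by case-by-case computations.

## 1. Introduction

### 1.1 Previous results

Piatetski-Shapiro [PS] attached an $L$-factor to an irreducible representation of $GSp_4$ with a Bessel model. It was expected that this factor is independent of the model, and that its exceptional poles detect periods over a form of $GL_2\times_{GL_1}GL_2$.

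For split models, Weissauer [We] classified the periods, proved the second expectation and computed the exceptional factor. Danışman [Da] and Rösner–Weissauer [RW1, RW2, RW3] computed the remaining factors, including those for anisotropic models. The resulting factor is the Langlands factor. These proofs use the classification of representations of $GSp_4$. Loeffler [Lo] related the poles to branching laws for reducible representations.

In higher rank, the integrals belong to the family of Ginzburg, Piatetski-Shapiro and Rallis [GPR], and the periods have been studied by theta correspondence [GW]. There are results on greatest common divisors for Whittaker-model integrals [Ka, Ch] and for doubling integrals [Ya]. I know of no determination of the greatest common divisor, or of the exceptional poles, of the Bessel integrals below for any $m\ge6$.

### 1.2 The integrals

Let $F$ be a finite extension of $\mathbb Q_p$, with uniformizer $\varpi$, absolute value $\nu=|\cdot|$ and a nontrivial additive character $\psi$. Induction is normalized. For a character $\chi$ of $F^\times$, define $\operatorname{Re}\chi$ by $|\chi|=\nu^{\operatorname{Re}\chi}$. Define $\operatorname{Re}\delta$ similarly for an essentially square-integrable representation $\delta$ of some $GL_d(F)$.

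The character $\chi=\mu\nu^{s-1/2}$ varies in a family $\mathcal Y\cong\mathbb C^\times$ with coordinate $\zeta=\chi(\varpi)$. The symbol $\doteq$ means equality up to a nonzero monomial $c\zeta^i$ on each such family.

Let $(V,q)$ be a nondegenerate quadratic space of dimension $m\ge5$, with $(x,y)=q(x+y)-q(x)-q(y)$. Suppose that
$$V=W\perp Fe,\qquad W=(Fx_+\oplus Fx_-)\perp U,\qquad q(x_\pm)=0,\quad (x_+,x_-)=1 .$$
Put $G=SO(V)$ and $H=SO(W)$. Let $P\subset G$ and $Q\subset H$ be the stabilizers of $Fx_+$, with unipotent radicals $N$ and $N_H$. Let $\bar Q\subset H$ be the stabilizer of $Fx_-$. Let $t(y)$ multiply $x_\pm$ by $y^{\pm1}$ and fix $U\oplus Fe$. Put $\psi_N(n)=\psi((ne,x_-))$, a character of $N/N_H\cong F$.

Let $\pi,\sigma$ be smooth representations of $G$ and $SO(U)$. A *Bessel functional* is a bilinear form $b$ on $\pi\times\sigma$ with
$$b(\pi(nh)v,\sigma(h)u)=\psi_N(n)\,b(v,u)\qquad(n\in N,\ h\in SO(U)).$$
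For a section $f$ of $\chi\rtimes\sigma=\operatorname{Ind}_Q^H(\chi\otimes\sigma)$, put
$$Z(\chi;v,f)=\int_{SO(U)N_H\backslash H}b(\pi(h)v,f(h))\,dh
=\int_{K_H}\int_{F^\times}b(\pi(t(y)k)v,f(k))\,\chi(y)|y|^{-\frac{m-3}2}d^\times y\,dk. \tag{1}$$
Here $K_H$ is a special maximal compact subgroup. For irreducible $\pi,\sigma$, this converges for $\operatorname{Re}\chi\gg0$ and is rational in $\zeta$ (Lemma 1).

Let $w\in G$ fix $U$ pointwise and satisfy $wx_\pm=-x_\mp$, $we=-e$. The opposite integral, on $\pi\otimes\operatorname{Ind}_{\bar Q}^H(\chi\otimes\sigma)$, is
$$Z^-(\chi;v,f)=\int_{SO(U)\bar N_H\backslash H}b(\pi(wh)v,f(h))\,dh .$$
Conjugation by $w$ turns it into an integral (1) for $\chi^{-1}$.

Local factors are those of the standard representation of the Langlands parameter. Write
$$L_\pi(\chi)=L(\tfrac12,\pi\times\chi)=L(s,\pi\times\mu),\qquad
\gamma_\pi(\chi)=\gamma(\tfrac12,\pi\times\chi)\doteq L_\pi(\chi^{-1})/L_\pi(\chi).$$
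For a representation $\sigma$ of any $SO(V')$, put
$$r_\sigma(\chi)=\gamma(0,\sigma\times\chi)\,\gamma(0,\chi^2)^{\epsilon},\qquad \epsilon\in\{0,1\},\quad \epsilon\equiv\dim V' \pmod 2 .$$

### 1.3 Good sections

For $m=5$, Piatetski-Shapiro uses sections built from Schwartz functions. The following definition replaces them. It does not involve $\pi$, and it gives exactly his sections when $m=5$ (§7.3).

Call $\delta_1\times\dots\times\delta_k\rtimes\sigma_0$ *standard* if the $\delta_i$ are essentially square-integrable, $\sigma_0$ is irreducible tempered, and $\operatorname{Re}\delta_1\ge\dots\ge\operatorname{Re}\delta_k\ge0$.

Write the irreducible representation $\sigma$ as the Langlands quotient of such a module $\Sigma$, with all $\operatorname{Re}\delta_i>0$. Let $U_i\subset U$ be the isotropic subspace carrying $\delta_i$. For $0\le j\le k$, let $Q_j\subset H$ stabilize the flag obtained by successively adding
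$$U_1,\dots,U_j,\ Fx_+,\ U_{j+1},\dots,U_k .$$
Define $Q_{2k+1-j}$ in the same way, using $x_-$. These parabolic subgroups have a common Levi subgroup. Put
$$I_j(\chi)=\operatorname{Ind}_{Q_j}^H(\chi\otimes\delta_1\otimes\dots\otimes\delta_k\otimes\sigma_0).$$
Thus $I_0=\chi\rtimes\Sigma$. As $j$ increases, $\chi$ moves to the right past the $\delta_i$, becomes $\chi^{-1}$, and moves back.

Let $T_j:I_j\to I_{j-1}$ be the standard intertwining operator $J_{Q_{j-1}|Q_j}$ multiplied by
$$\gamma(0,\delta_i\times\chi^{-1})\ \ (j=i\le k),\qquad r_{\sigma_0}(\chi^{-1})\ \ (j=k+1),\qquad \gamma(0,\delta_i^\vee\times\chi^{-1})\ \ (j=2k+2-i).$$
Each root is crossed at most once, so
$$T_1\circ\dots\circ T_{2k+1}\doteq T:=r_\sigma(\chi^{-1})J_{Q|\bar Q}.$$

Fix $\chi_0\in\mathcal Y$, with local ring $(\mathcal O,\mathfrak m)$. Let $j$ be the least index for which $I_j(\chi_0)$ is standard. The module $\mathcal G_{\chi_0}$ of *good sections at $\chi_0$* is the image of the rational sections of $I_j$ regular at $\chi_0$ under
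$$I_j\xrightarrow{\,T_1\circ\dots\circ T_j\,}\chi\rtimes\Sigma\longrightarrow\chi\rtimes\sigma .$$
For all but finitely many $\chi_0$, these are just the regular sections. For tempered $\sigma$, the condition is the familiar one: $f$ is regular if $\operatorname{Re}\chi_0\ge0$, and $T^{-1}f$ is regular otherwise (compare [Ik, Ya]).

### 1.4 New results

In Theorems A and B, $\pi$ and $\sigma$ are arbitrary irreducible smooth representations with a Bessel functional $b\neq0$. They need not be generic or unitary, and $G$ need not be quasi-split.

**Theorem A.**

(a) *For every $\chi_0$, the integrals $Z(\chi;v,f)$ with $v\in\pi$ and $f\in\mathcal G_{\chi_0}$ span $L_\pi(\chi)\mathcal O$. Thus their greatest common divisor is $L(s,\pi\times\mu)$. In particular, it is independent of $W$ and $\sigma$.*

(b) *We have $Z\circ T\doteq\gamma_\pi(\chi)^{-1}Z^-$.*

A pole is exceptional when its order drops on restricting the sections. The next theorem decides when this happens, for every invariant restriction.

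**Theorem B.** *Let $\mathcal G'\subset\mathcal G_{\chi_0}$ be an $H$-stable $\mathcal O$-submodule, and put $\tau=\mathcal G_{\chi_0}/(\mathcal G'+\mathfrak m\mathcal G_{\chi_0})$. The integrals with $f\in\mathcal G'$ fail to span $L_\pi(\chi)\mathcal O$ if and only if $\operatorname{Hom}_H(\pi\otimes\tau,\mathbb C)\ne0$. In that case this space is spanned by the value of $Z/L_\pi$ at $\chi_0$.*

The higher-rank form of Weissauer's period theorem can be stated without good sections.

**Theorem C.** *Let $m\ge6$, and let $\pi$ be irreducible with $\dim\pi>1$.*

(a) *If $\operatorname{Hom}_H(\pi,\mathbb C)\neq0$, then $\pi$ has a nonzero Bessel functional with $\sigma=1$.*

(b) *Let $b\ne0$ be a Bessel functional on $\pi$ with $\sigma=1$. Let $L_{\rm reg}(s)$ be the greatest common divisor of the integrals*
$$\int_{F^\times}b(\pi(t(y))v)\,|y|^{s-\frac{m-2}2}\,d^\times y .$$
*At $s=2-\frac m2$, the quotient $L(s,\pi)/L_{\rm reg}(s)$ has a simple pole if $\operatorname{Hom}_H(\pi,\mathbb C)\ne0$. Otherwise it is finite and nonzero there.*

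Section 7.3 recovers, for $m=5$, the formula for the exceptional factor in terms of periods, for split and anisotropic models at once.

**Scope.** We work in characteristic zero and with $SO$ rather than $GSpin$. For $GSp_4$ this covers, after twisting, the square central characters. These are the only central characters for which exceptional poles occur. We do not reprove Weissauer's list of distinguished representations of $GSp_4$.

**Method.** We first prove A(b) for tempered representations, using an identity between integrals over reflections. We then deform $\pi$ and $\sigma$. Multiplicity one for standard modules makes the ideal of zeta integrals locally principal in all the variables, so it can be computed in codimension one.

Deformation of zeta integrals goes back to Bernstein and to [CP]. The use of Plancherel measures to determine local factors follows [GT]. The uniqueness argument for Theorem B is in the style of [Ma, Lo]. The computation in §4 is in the spirit of the functional equations in [KS].

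## 2. Results used

We use the standard facts on tempered representations, Harish-Chandra's function $\Xi$ and intertwining operators [W1], together with the following theorems.

**(I1) Multiplicities** [MW, Proposition 1.3]. Let $\Pi$ be a standard module of $SO(V)$, and let $\Sigma$ be a standard module of $SO(W)$, respectively $SO(U)$. Consider the space of invariant forms, respectively Bessel functionals, on $\Pi\otimes\Sigma$. Its dimension equals the Gross–Prasad multiplicity of the two tempered parts. This multiplicity is at most one [AGRS, W3, GGP].

**(I2) Finite generation** [AAG, first theorem of the introduction]. Let $\mathbb H$ be an algebraic subgroup of a reductive $p$-adic group $\mathbb G$. Suppose it has finitely many orbits on every flag variety, and that $\operatorname{Hom}_{\mathbb H}(\rho,\mathbb C)$ is finite-dimensional for all irreducible $\rho$. Then $C_c^\infty(\mathbb H\backslash\mathbb G)^K$ is finitely generated over the Hecke algebra $\mathcal H_K$, for every compact open $K$.

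This applies to the spherical subgroup $H\subset G\times H$. We use the following consequence. Let $\mathbf V$ be a family of representations of $G\times H$, induced from unramified twists of a fixed irreducible representation and parametrized by a torus with coordinate ring $S$. Then
$$\text{the module of coinvariants }\mathbf V_H\text{ is finitely generated over }S. \tag{2}$$
Indeed, $\mathbf V$ lies in one Bernstein component, so it is generated by some $\mathbf V^K$. This is a finite $S$-module, and $\mathbf V_H$ is a quotient of $C_c^\infty(H\backslash (G\times H))^K\otimes_{\mathcal H_K}\mathbf V^K$.

**(I3) Tempered periods** [W2, Proposition 5.7]. If $\pi,\sigma$ are irreducible tempered representations of $SO(V),SO(W)$, every invariant form on $\pi\otimes\sigma$ is given, for some $v',u'$, by the absolutely convergent integral
$$\int_{SO(W)}\langle\pi(h)v,v'\rangle\langle\sigma(h)u,u'\rangle\,dh .$$

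**(I4) The local Langlands correspondence** [Ar, CZ, Is]; see also [DHKM] for the Plancherel formula. Tempered representations have bounded parameters. The parameter of the Langlands quotient of a standard module, or of the module itself if it is irreducible, is $\phi_{\sigma_0}\oplus\bigoplus_i(\phi_{\delta_i}\oplus\phi_{\delta_i}^\vee)$. For irreducible $\sigma$, on $\chi\rtimes\sigma$ one has
$$J_{Q|\bar Q}\,J_{\bar Q|Q}\doteq r_\sigma(\chi)^{-1}r_\sigma(\chi^{-1})^{-1}. \tag{3}$$

## 3. Zeta integrals in families

Let $\Pi=\tau_1\times\dots\times\tau_l\rtimes\pi_0$ and $\Sigma=\delta_1\times\dots\times\delta_k\rtimes\sigma_0$ be standard modules of $G$ and $SO(U)$. For
$$z=(a_1,\dots,a_l,c_1,\dots,c_k)\in\mathcal X=(\mathbb C^\times)^{l+k},$$
twist $\tau_i$ by $a_i^{\operatorname{val}\det}$ and $\delta_i$ by $c_i^{\operatorname{val}\det}$. This gives representations $\Pi_z,\Sigma_z$. In the compact picture they form families $\mathbf\Pi,\mathbf\Sigma$ over $A=\mathbb C[\mathcal X]$. Put
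$$\mathbf L(z,\chi)=L(\tfrac12,\pi_0\times\chi)\prod_iL(\tfrac12,\tau_{i,z}\times\chi)\,L(\tfrac12,\tau_{i,z}^\vee\times\chi).$$

Let $\mathbf b$ be an $A$-bilinear Bessel functional on these families. Its values may lie in the fraction field of $A$, or in $\mathbb C$ viewed as an $A$-algebra through a point $z$. Let $\mathfrak b$ be the $A$-span of its values. Formula (1) defines an $H$-invariant form $Z$ with values in formal Laurent series in $\zeta$.

**Lemma 1.** *Take sections with coefficients in $A[\zeta^{\pm1}]$.*

(a) *Every value of $\mathbf b$ is a value of $Z$.*

(b) *There is a nonzero $p\in\mathbb C[\zeta]$, whose zeros in $\mathcal Y$ satisfy $\operatorname{Re}\chi\le-\frac12$, such that all values of $p\,\mathbf L^{-1}Z$ lie in $\mathfrak b[\zeta^{\pm1}]$.*

*Proof.* Put $B_v(y)=\mathbf b(t(y)v,u)$. It vanishes for large $|y|$, since $v$ is fixed by an open subgroup of $N$.

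Take a section supported on $QK'$ and equal to $u$ on a sufficiently small compact open subgroup $K'$. For this section, $Z$ is a positive constant times
$$\int_{F^\times}B_v(y)\,\chi(y)|y|^{-(m-3)/2}\,d^\times y. \tag{4}$$
Conversely, every value of $Z$ is a finite linear combination of integrals (4).

(a) Let $c\mapsto n_c$ be a one-parameter subgroup of $N$ with $n_ce=e+cx_+$. Replacing $v$ by $\int\varphi(c)\,n_cv\,dc$ multiplies $B_v$ by the Fourier transform $\hat\varphi$. Take $\hat\varphi$ to be the characteristic function of a small open subgroup of the units. Then (4) becomes a nonzero constant times $\mathbf b(v,u)$.

(b) In (4) we may assume that $t(y)v=\chi(y)^{-1}v$ for units $y$. Put $\tilde t=|\varpi|^{-(m-2)/2}t(\varpi)$. Replacing $v$ by $\tilde tv$ multiplies (4) by $(|\varpi|^{1/2}\zeta)^{-1}$. If $v$ has zero image in the Jacquet module $\mathbf\Pi_N$, then $B_v$ also vanishes for small $|y|$, and (4) lies in $\mathfrak b[\zeta^{\pm1}]$.

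By the geometric lemma, the normalized Jacquet module has a finite filtration on whose quotients $t(y)$ acts by characters $\xi$. Multiplying (4) by the product of the corresponding factors $L(\frac12,\xi\chi)^{-1}$ therefore gives an element of $\mathfrak b[\zeta^{\pm1}]$.

Each $\tau_{i,z}$ and each $\tau_{i,z}^\vee$ contributes at most one quotient. It contributes only if it is a twisted Steinberg representation $\eta\,\mathrm{St}_d$. Then $\xi=\eta\nu^{(d-1)/2}$, and $L(\frac12,\xi\chi)=L(\frac12,\eta\mathrm{St}_d\times\chi)$.

The remaining characters come from $\pi_0$. They are independent of $z$, and satisfy $\operatorname{Re}\xi\ge0$ by Casselman's criterion. They give $p$. ∎

The lemma also applies to $Z^-$, with $\chi^{-1}$ in place of $\chi$. For tempered $\pi$, the recursion in the proof gives
$$b(\pi(t(y))v,u)\ll_\varepsilon|y|^{(m-2)/2-\varepsilon}. \tag{5}$$
In that case (1) converges absolutely for $\operatorname{Re}\chi>-\frac12$.

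## 4. A functional equation in codimension one

In §§4–5 we use full orthogonal groups. Replace a representation of $SO(V')$ by its induction to $O(V')$ if $\dim V'$ is even. If $\dim V'$ is odd, extend it by letting $-1$ act by a sign.

In each of our pairs exactly one dimension is even. Frobenius reciprocity therefore identifies the equivariant forms for the full groups with those for the special groups. The construction is compatible with parabolic induction, and the identities below restrict to identities for the original representations. The word "irreducible" continues to refer to $SO$.

In this section only, $\pi$ and $\sigma$ are irreducible tempered representations of $O(V)$ and $O(W)$. Here $V=W\perp Fe$ and $n=\dim W\ge4$. Let $b\ne0$ be an $O(W)$-invariant form on $\pi\otimes\sigma$.

Put $Y=V\perp Fe'$ with $q(e')=-q(e)$, and let $p_0=e+e'$. Then $p_0$ is isotropic and $p_0^\perp/Fp_0=W$. The representation $\chi\rtimes\sigma$ consists of the smooth functions $f:O(Y)\to\sigma$ with
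$$f(hg)=\chi(y)|y|^{n/2}\sigma(\bar h)f(g)\qquad\text{whenever }hp_0=yp_0.$$
Here $\bar h\in O(W)$ is induced by $h$. Let $M(\chi):\chi\rtimes\sigma\to\chi^{-1}\rtimes\sigma$ be the standard intertwining operator, and put
$$Z_1(\chi;v,f)=\int_{O(W)\backslash O(V)}b(\pi(g)v,f(g))\,dg .$$

The $O(V)$-orbit of $Fp_0$ is open in the variety of isotropic lines, and its stabilizer is $O(W)$. Given $v,u$, choose a sufficiently small compact open subgroup $K'\subset O(V)$. Let $f_u$ be the section supported on $\operatorname{Stab}(Fp_0)K'$ and equal to $u$ on $K'$. Then
$$Z_1(\chi;v,f_u)=c\,b(v,u),\qquad c>0\text{ independent of }\chi. \tag{6}$$

**Proposition 2.** *The integral $Z_1$ converges for $|\operatorname{Re}\chi|<\frac12$ and is rational in $\zeta$. Moreover,*
$$Z_1(\chi^{-1})\circ M(\chi)=\Gamma(\chi)Z_1(\chi),\qquad \Gamma(\chi)\doteq\gamma_\pi(\chi)/r_\sigma(\chi).$$

*Proof.* We suppress positive constants coming from measures.

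**Step 1: reflections.** For a quadratic space $V'$ of dimension $d$, let $\mathcal R(V')$ be the set of reflections $r_\xi:y\mapsto y-(y,\xi)\xi/q(\xi)$. Give it the conjugation-invariant measure $dr$ obtained from $|q(\xi)|^{-d/2}d\xi$ by dividing by scalars.

Fix $y_0\ne0$. Up to null sets, $r\mapsto y=ry_0$ identifies $\mathcal R(V')$ with the quadric $q(y)=q(y_0)$. The inverse is $y\mapsto r_{y-y_0}$. If $dy$ is the invariant Leray measure on the quadric, then
$$dr=|q(y-y_0)|^{1-d/2}\,dy. \tag{7}$$
Indeed, $\xi=y-y_0$ lies on the hypersurface $q(\xi)+(\xi,y_0)=0$. On this hypersurface, the radial derivative of its equation is $q(\xi)$. So in the coordinates $\lambda(y-y_0)$, Haar measure on $V'$ is $|\lambda|^d|q(y-y_0)|\,d^\times\lambda\,dy$. This gives (7).

For isotropic $p\in Y$ with $(p,p_0)\neq0$, put $\rho_p=r_{p-p_0}$. The element $\rho_{\lambda p}\rho_p$ multiplies $p_0$ by $\lambda^{-1}$ and acts trivially on $p_0^\perp/Fp_0$. Hence
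$$f(\rho_{\lambda p}g)=\chi(\lambda)^{-1}|\lambda|^{-n/2}f(\rho_pg). \tag{8}$$

The usual integral for $M(\chi)f(g)$ is the integral of $f(\rho_pg)$ over the isotropic $p$ with $(p,p_0)=1$. This is because these $\rho_p$ are the conjugates of a Weyl reflection by the unipotent radical.

Let $X=\{x\in V:q(x)=q(e)\}$. On the isotropic cone, use the coordinates $p=\lambda(x+e')$ with $x\in X$. They satisfy
$$dp=|\lambda|^nd^\times\lambda\,dx,\qquad (x+e',p_0)=-q(x-e).$$
By (8), the function $f(\rho_pg)\,(\chi\nu^{-n/2})((p,p_0))$ is homogeneous of degree $-n$. We may therefore integrate it over the section $\lambda=1$ instead of the section $(p,p_0)=1$. Using (7) for $V$, we obtain
$$M(\chi)f(g)=\int_Xf(r_{x-e}g)\,(\chi\nu^{-n/2})(-q(x-e))\,dx=\int_{\mathcal R(V)}f(rg)\,\kappa_\chi(r)\,dr, \tag{9}$$
where $\kappa_\chi(r)=(\chi\nu^{-1/2})(-q(re-e))$.

**Step 2: convergence and rationality.** Write $g=hk$ by the Iwasawa decomposition in $O(Y)$, with $hp_0=yp_0$. For real $a$, put $\varphi_a(g)=|y|^{a+n/2}\Xi_W(\bar h)$. By (I3),
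$$|b(\pi(g)v,f(g'))|\ll\int_{O(W)}\Xi_V(hg)\,\varphi_{\operatorname{Re}\chi}(hg')\,dh .$$
Thus $Z_1$ is dominated by
$$\int_{O(V)}\Xi_V(g)\varphi_a(g)\,dg,\qquad a=\operatorname{Re}\chi. \tag{10}$$

We have $\varphi_a(g)\ll\|g\|^{|a|}\varphi_0(g)$, where $\|g\|$ is the operator norm. Since the orbit of $Fp_0$ is open, the left average of $\varphi_0$ over a compact open subgroup of $O(V)$ is $\ll\Xi_Y$. So (10) is bounded by a constant times $\int_{O(V)}\Xi_V(g)\Xi_Y(g)\|g\|^{|a|}dg$.

Use Cartan coordinates $|y_1|\ge|y_2|\ge\dots\ge1$. The volume of a double coset is $\ll\prod|y_i|^{n+1-2i}$. Up to powers of $1+\log|y_1|$,
$$\Xi_V\ll\prod|y_i|^{-(n+1-2i)/2},\qquad \Xi_Y\ll\prod|y_i|^{-(n+2-2i)/2}.$$
The resulting series has terms $|y_1|^{|a|}\prod|y_i|^{-1/2}$ times a power of the logarithm. It converges for $|a|<\frac12$.

For $a>0$, we also have $\int\varphi_a(rg)|\kappa_{\nu^a}(r)|\,dr\ll\varphi_{-a}(g)$. This is (9) for the spherical section induced from the tempered principal series with coefficient $\Xi_W$; its intertwining integral converges and is again spherical. Using (10) with $-a$, we get
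$$\int_{O(W)\backslash O(V)}\int_{\mathcal R(V)}|b(\pi(g)v,f(rg))\,\kappa_\chi(r)|\,dr\,dg<\infty\qquad(0<\operatorname{Re}\chi<\tfrac12). \tag{11}$$

By (2), (I1) and (6), the coinvariants of $\pi\otimes(\chi\rtimes\sigma)$ form a finitely generated module of rank one over $\mathbb C[\zeta^{\pm1}]$. Outside a finite set it is generated by $v\otimes f_u$, where $b(v,u)\ne0$. By (6), $Z_1$ is therefore rational. Uniqueness gives the functional equation with some nonzero rational function $\Gamma$.

**Step 3: a formula for $\Gamma$.** The map $(g,r)\mapsto(rg,r)$ preserves $dg\,dr$. It commutes with the action $h(g,r)=(hg,hrh^{-1})$ of $O(W)$. Applying it gives
$$\iint b(\pi(g)v,f_u(rg))\,\kappa_\chi(r)\,dr\,dg=c\int_{\mathcal R(V)}b(\pi(r)v,u)\,\kappa_\chi(r)\,dr, \tag{12}$$
with $c$ as in (6). Both sides converge absolutely for $0<\operatorname{Re}\chi<\frac12$, by (11). In this strip, (6), (9) and (12) give
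$$\Gamma(\chi)\,b(v,u)=\int_{\mathcal R(V)}b(\pi(r)v,u)\,\kappa_\chi(r)\,dr. \tag{13}$$

**Step 4: going up one dimension.** Fix a unitary $\eta$ such that $\pi'=\eta\rtimes\sigma$ is irreducible. Then $(\pi',\pi)$ is a tempered pair for $Y=V\perp Fe'$, with nonzero invariant form $Z_1(\eta)$. Let $\Gamma'$ be its factor. Formula (13) for this pair gives
$$\Gamma'(\chi)Z_1(\eta;v,f_u)=\int_{\mathcal R(Y)}\int_{O(W)\backslash O(V)}b(\pi(g)v,f_u(gr))\,(\chi\nu^{-1/2})(-q(re'-e'))\,dg\,dr .$$

Conjugating $r$ by $g$ replaces $f_u(gr)$ by $f_u(rg)$. Write $r=\rho_p$ with $p=\lambda(x+e')$. Then $q(p-p_0)=\lambda q(x-e)$ and $(p-p_0,e')=(\lambda-1)(e',e')$. Consequently, using (7) for $Y$,
$$-q(re'-e')=\frac{(e',e')^2(1-\lambda)^2}{\lambda\cdot(-q(x-e))},\qquad dr=|\lambda|^{n/2}|q(x-e)|^{-n/2}\,d^\times\lambda\,dx .$$

Apply (8), with $\eta$ in place of $\chi$. The variables separate. The integral over $x$ and $g$ is (12) for the character $\chi^*=\chi^{-1}\nu^{1/2}$. Up to a monomial, the remaining factor is
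$$\beta(\chi)=\int_{F^\times}(\eta^{-1}\chi^*)(\lambda)\,(\chi^2\nu^{-1})(1-\lambda)\,d^\times\lambda .$$
Both factors converge absolutely for $0<\operatorname{Re}\chi<\frac12$, which justifies the interchanges.

Tate's functional equation evaluates this beta integral:
$$\beta(\chi)\doteq\frac{\gamma(0,\eta^{-1}\chi^*\chi^2)}{\gamma(0,\eta^{-1}\chi^*)\,\gamma(0,\chi^2)}\doteq\frac{\gamma(\frac12,\chi\eta)\,\gamma(\frac12,\chi\eta^{-1})}{\gamma(0,\chi^2)} .$$
We have proved
$$\Gamma'(\chi)\doteq\beta(\chi)\,\Gamma(\chi^*). \tag{14}$$

**Step 5: conclusion.** Put $\Delta=\Gamma r_\sigma/\gamma_\pi$ and $\Delta'=\Gamma'r_\pi/\gamma_{\pi'}$. Apply each functional equation twice. By (3) and $\gamma_\pi(\chi)\gamma_\pi(\chi^{-1})\doteq1$,
$$\Delta(\chi)\Delta(\chi^{-1})\doteq1,\qquad\Delta'(\chi)\Delta'(\chi^{-1})\doteq1. \tag{15}$$

Let $\epsilon\in\{0,1\}$ be the parity of $n$. We have $\gamma_{\pi'}(\chi)=\gamma_\sigma(\chi)\gamma(\frac12,\chi\eta)\gamma(\frac12,\chi\eta^{-1})$, so (14) gives
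$$\Delta'(\chi)\doteq\frac{\Gamma(\chi^*)\,\gamma(0,\pi\times\chi)}{\gamma_\sigma(\chi)\,\gamma(0,\chi^2)^{\epsilon}}\doteq\Delta(\chi^*).$$
Together with (15), this yields $\Delta(\chi\nu^{1/2})\doteq\Delta(\chi\nu^{-1/2})$.

The divisor of $\Delta$ on $\mathcal Y$ is thus finite and invariant under translation by $\nu$. Since $\nu$ has infinite order, the divisor is zero. Hence $\Delta\doteq1$. ∎

## 5. The functional equation for tempered Bessel models

**Proposition 3.** *Theorem A(b) holds when $\pi$ and $\sigma$ are tempered.*

*Proof.* Now $\sigma$ is again a representation of $O(U)$. By uniqueness, $Z(\chi^{-1})\circ M(\chi)=\Gamma_3(\chi)Z(\chi)$ for a rational function $\Gamma_3$. We first show that
$$\Gamma_3\doteq\gamma_\pi/r_\sigma. \tag{16}$$

For all but finitely many unitary $\eta$ in each family, $\eta\rtimes\sigma$ is irreducible and tempered. By (5) and Lemma 1(a), $Z(\eta)$ is a nonzero invariant form on $\pi\otimes(\eta\rtimes\sigma)$. Let $C(\chi,\eta)$ be the integral $Z_1(\chi)$ constructed from it. This is an invariant form on $\pi\otimes(\chi\times\eta\rtimes\sigma)$.

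Regard $\chi\times\eta\rtimes\sigma$ as induced from the stabilizer $P_\Omega\subset O(Y)$ of the isotropic plane $\Omega=Fp_0+Fx_+$. Here $\chi\times\eta$ is a principal series of $GL(\Omega)$. The $O(V)$-orbit of $\Omega$ consists of the isotropic planes not contained in $V$, so it is open. Its stabilizer is $P'=t(F^\times)O(U)N$. The group $N/N_H$ maps isomorphically onto the unipotent subgroup of $GL(\Omega)$ opposite to the stabilizer of $Fp_0$.

Let $f$ be supported in this open orbit. For $0<\operatorname{Re}\chi<\frac12$, combining the two integrals that define $C$ gives
$$C(\chi,\eta;v,f)=\int_{O(U)N\backslash O(V)}b(\pi(g)v,\mathcal Wf(g))\,dg,\qquad \mathcal Wf(g)=\int_{N_H\backslash N}f(ng)\psi_N(n)\,dn. \tag{17}$$
The inner integral is the Jacquet integral for $\chi\times\eta$.

To justify this, note that $f|_{O(V)}$ has compact support modulo $P'$. Also,
$$\int_{N_H\backslash N} \|f(n\,t(y)g)\|\,dn\ll|y|^{(m-1)/2+\operatorname{Re}\chi},$$
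and for $g$ in a compact set the values $f(n\,t(y)g)$ lie in a fixed finite-dimensional subspace of $\sigma$. The measure in $y$ is $|y|^{2-m}d^\times y$. So (5) gives absolute convergence.

The Jacquet integral is entire. Its Kirillov functions are $O(|y|^{1/2+\min(\operatorname{Re}\chi,0)-\varepsilon})$. By (5), the right side of (17) is therefore holomorphic for $|\operatorname{Re}\chi|<\frac12$. Hence (17) also holds for unitary $\chi$.

Let $M_2(\chi,\eta):\chi\times\eta\to\eta\times\chi$ be the standard operator for $GL_2$. Up to a monomial, $\gamma(0,\chi\eta^{-1})M_2(\chi,\eta)$ preserves the Jacquet integral [Sh]. It also preserves our support condition. So, for generic unitary $\chi,\eta$,
$$C(\eta,\chi)\circ M_2(\chi,\eta)\doteq\gamma(0,\chi\eta^{-1})^{-1}C(\chi,\eta) \tag{18}$$
on these sections. By (6), $C(\chi,\eta)$ is nonzero on them. By (I1), (18) holds on all sections.

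Up to a monomial, the operator $M(\chi)$ on $\chi\rtimes(\eta\rtimes\sigma)$ factors as
$$\chi\times\eta\rtimes\sigma\to\eta\times\chi\rtimes\sigma\to\eta\times\chi^{-1}\rtimes\sigma\to\chi^{-1}\times\eta\rtimes\sigma .$$
Use (18) for the outer arrows and the definition of $\Gamma_3$ for the middle one. Comparing with Proposition 2 gives
$$\frac{\Gamma_3(\chi)}{\gamma(0,\chi\eta)\gamma(0,\chi\eta^{-1})}\doteq\frac{\gamma_\pi(\chi)}{r_{\eta\rtimes\sigma}(\chi)} .$$
Since $r_{\eta\rtimes\sigma}(\chi)=r_\sigma(\chi)\gamma(0,\chi\eta)\gamma(0,\chi\eta^{-1})$, this proves (16).

Finally, let $w_0\in O(W)$ be the reflection exchanging $x_+$ and $x_-$. For $f\in\operatorname{Ind}_{\bar Q}(\chi\otimes\sigma)$, put $f'(h)=f(w_0h)$. Then $J_{Q|\bar Q}f=M(\chi^{-1})f'$.

The involution $ww_0$ centralizes $O(U)$, normalizes $N$ and fixes $\psi_N$. By uniqueness, it multiplies $b$ by a sign. Thus $Z^-(\chi;v,f)=\pm Z(\chi^{-1};v,f')$. Now (16) gives
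$$Z\circ T\doteq\gamma_\pi(\chi^{-1})Z^-\doteq\gamma_\pi(\chi)^{-1}Z^-. \qquad∎$$

## 6. Proof of Theorem A

We return to special orthogonal groups. Let $\Pi,\Sigma$ be the standard modules with quotients $\pi,\sigma$. Use the families of §3, so that the given modules occur at $z=1$. Put $\mathcal K=\operatorname{Frac}A$ and $S=A[\zeta^{\pm1}]$. Let $\mathbf I_j$ be the family of the $I_j$ over $S$.

We twice use the following consequence of Nakayama's lemma.

**(N)** Let $R$ be a Noetherian local domain, and let $\mathcal M$ be an $R$-module whose fibre at the closed point has dimension at most one. If a linear map $\mathcal M\to\operatorname{Frac}R$ has finitely generated image, then that image is principal.

**Step 1: deforming $b$.** The Bessel coinvariants of $\mathbf\Pi\otimes_A\mathbf\Sigma$ form a countably generated $A$-module. Since $b\ne0$, (I1) shows that its fibre is one-dimensional whenever $\Pi_z$ and $\Sigma_z$ are standard. These points include a nonempty analytically open set.

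The module is therefore not torsion. Otherwise its fibres would vanish outside countably many hypersurfaces. So there is a nonzero $\mathcal K$-valued Bessel functional $\mathbf b$.

By Lemma 1(b), its zeta integral $Z$ has values in $\mathcal K(\zeta)$. By (2), these values have a common denominator $d\in S\setminus\{0\}$. By Lemma 1(a), $d\mathfrak b\subset S$. Any nonzero coefficient $d_0\in A$ of $d$ then satisfies $d_0\mathfrak b\subset A$. Hence $\mathfrak b$ is finitely generated.

By (N), $\mathfrak b$ is principal at $z=1$. After rescaling $\mathbf b$, it is the unit ideal on a Zariski neighbourhood of $z=1$. The specialization of $\mathbf b$ at $1$ is then nonzero. By (I1), we may assume that it is the pullback of $b$.

**Step 2: the functional equation in the family.** Put $\mathbf L^-(z,\chi)=\mathbf L(z,\chi^{-1})$. By (2) and (I1), the coinvariants of $\mathbf\Pi\otimes_A\mathbf I_{2k+1}$ have generic rank at most one. Hence
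$$(Z/\mathbf L)\circ T_1\circ\dots\circ T_{2k+1}=\omega\cdot Z^-/\mathbf L^-\qquad\text{for some }\omega\in\mathcal K(\zeta)^\times. \tag{19}$$

The points $z$ for which $\Pi_z$ and $\Sigma_z$ are irreducible and tempered are Zariski dense. At these points, outside a proper closed subset, Proposition 3 shows that $\omega(z,\cdot)$ is a monomial.

Write $\omega=c\,\zeta^iP_1/P_2$. Here $c\in\mathcal K^\times$, and $P_1,P_2\in\mathcal K[\zeta]$ are coprime monic polynomials with nonzero constant terms. These properties persist under generic specialization. Thus $P_1=P_2=1$, and $\omega=c(z)\zeta^i$.

**Step 3: orders along divisors.** Fix $\chi_0$, and let $j$ be as in §1.3. Put
$$\Lambda=(Z/\mathbf L)\circ T_1\circ\dots\circ T_j .$$
The order of a functional along a prime divisor means the minimum order of its values. We claim that
$$\operatorname{ord}_D\Lambda=0\quad\text{for every prime divisor }D\subset\mathcal X\times\mathcal Y\text{ through }(1,\chi_0). \tag{20}$$

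Lemma 1 and Step 1 give the following rule.

**(∗)** If $p$ and $\mathbf L$ are units along $D$, then $\operatorname{ord}_D(Z/\mathbf L)=0$. The same holds for $Z^-/\mathbf L^-$, with the corresponding polynomial in $\zeta^{-1}$.

Each $T_i$ is induced from a generically invertible rational operator depending on one variable. In order, these variables are
$$\zeta/c_1,\ \dots,\ \zeta/c_k,\quad \zeta,\quad \zeta c_k,\ \dots,\ \zeta c_1 .$$
Let $D_i$ be the level set of the $i$-th variable through $(1,\chi_0)$. The $D_i$ are distinct prime divisors. If $D\ne D_i$, both $T_i$ and its inverse are regular along $D$, so composing with $T_i$ does not change the order. There are four cases.

1. *$D=D'\times\mathcal Y$.* Every $T_i$ is invertible along $D$, and (∗) applies to both integrals. This proves (20). By (19), it also shows that $c(z)$ is a unit at $z=1$.

2. *$D=D_i$ with $i\ne k+1$.* Again (∗) applies to both integrals. If $i>j$, then $\operatorname{ord}_D\Lambda=\operatorname{ord}_D(Z/\mathbf L)=0$. If $i\le j$, the operators $T_{j+1},\dots,T_{2k+1}$ are invertible along $D$. Then (19) gives $\operatorname{ord}_D\Lambda=\operatorname{ord}_D(Z^-/\mathbf L^-)=0$.

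3. *$D=D_{k+1}=\{\chi=\chi_0\}$.* If $j\le k$, then $\operatorname{Re}\chi_0\ge0$, so $p$ and $\mathbf L$ are units along $D$. Hence $\operatorname{ord}_D\Lambda=\operatorname{ord}_D(Z/\mathbf L)=0$. If $j>k$, then $\operatorname{Re}\chi_0\le0$, and we use (19) and (∗) for $Z^-$ instead.

4. *Any other $D$.* All the $T_i$ are invertible along $D$. So $\Lambda$, $Z/\mathbf L$ and $Z^-/\mathbf L^-$ have the same order. Nonzero polynomials in $\zeta$ alone are units along $D$. If $\tau_{i,z}=\eta_i\mathrm{St}_{d_i}$, its polar divisors in $\mathbf L$ are $\eta_i^{\pm1}\chi=\nu^{-d_i/2}$, while those in $\mathbf L^-$ are $\eta_i^{\pm1}\chi=\nu^{d_i/2}$. The $\eta_i$ vary independently, so these divisors are distinct. At least one of $\mathbf L,\mathbf L^-$ is therefore a unit along $D$, and (∗) applies.

This proves (20).

**Step 4: specialization.** Let $R$ be the local ring of $\mathcal X\times\mathcal Y$ at $(1,\chi_0)$. The modules $\Pi$ and $I_j(\chi_0)$ are standard. By (I1), (2) and (N), the values of $\Lambda$ generate a principal fractional ideal of $R$. Since $R$ is factorial, (20) shows that this ideal is $R$.

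Now specialize to $z=1$. None of the denominators of $Z$, $\mathbf L$ or the $T_i$ vanishes identically there. By (I4), $\mathbf L(1,\chi)=L_\pi(\chi)$. Every section of $I_j$ regular at $\chi_0$ lifts to the family, and the specialized integral factors through $\pi\otimes(\chi\rtimes\sigma)$. Thus the values of $Z/L_\pi$ on $\pi\otimes\mathcal G_{\chi_0}$ span $\mathcal O$. This is (a).

Since $c(z)$ is a unit at $1$, specializing (19) gives (b). ∎

## 7. Exceptional poles

### 7.1 Proof of Theorem B

The fibre $\mathcal G_{\chi_0}/\mathfrak m\mathcal G_{\chi_0}$ is a quotient of the standard module $I_j(\chi_0)$, and $\pi$ is a quotient of $\Pi$. By (I1),
$$\dim\operatorname{Hom}_H\bigl(\pi\otimes(\mathcal G_{\chi_0}/\mathfrak m\mathcal G_{\chi_0}),\mathbb C\bigr)\le1 .$$
By Theorem A, the value $\ell$ of $Z/L_\pi$ at $\chi_0$ is a nonzero element of this space.

Hence $\operatorname{Hom}_H(\pi\otimes\tau,\mathbb C)\ne0$ exactly when $\ell$ vanishes on $\pi\otimes\mathcal G'$. This says that all the integrals with $f\in\mathcal G'$ lie in $\mathfrak mL_\pi$. ∎

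### 7.2 Proof of Theorem C

(a) A nonzero $H$-invariant form $\ell$ factors through the coinvariants $\pi_{SO(U)N_H}$. These form a smooth representation of $t(F^\times)\ltimes(N/N_H)$. The torus permutes the nontrivial characters of $N/N_H$ transitively.

Suppose there is no Bessel functional with $\sigma=1$. Then the coinvariants for all these characters vanish, so $N$ acts trivially on $\pi_{SO(U)N_H}$. Thus $\ell$ is invariant under $N$, and under the opposite unipotent radical, which is $H$-conjugate to $N$. These two groups generate a normal subgroup of $G$ with abelian quotient. It follows that $\dim\pi=1$, a contradiction.

(b) Put $d=\dim U=m-3\ge3$. The point $s=2-\frac m2$ corresponds to $\chi_0=\nu^{-d/2}$.

Let $d_0$ be the dimension of the anisotropic kernel of $U$. The parameter of $\sigma=1$ is
$$\phi_0\oplus\bigoplus_{i=d_0/2}^{d/2-1}(\nu^i\oplus\nu^{-i}).$$
For $d_0=0,1,2,3,4$, the summand $\phi_0$ is respectively $0$, $0$, $1\oplus\chi_U$, $S_2$, $S_3\oplus1$. Here $\chi_U$ is the discriminant character, and $S_a$ is the $a$-dimensional irreducible representation of $SL_2(\mathbb C)$.

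So the poles of $L(s,\sigma)$ lie in $|\operatorname{Re}s|\le d/2-1$, and there is a simple pole at $s=1-d/2$. It follows that $r_\sigma(\chi^{-1})$ has a simple pole at $\chi_0$, while $r_\sigma(\chi)$ is finite and nonzero there.

The exponent $d/2$ of $\chi_0^{-1}$ exceeds every Langlands exponent of $\sigma$. Hence $j=2k+1$, and $\mathcal G_{\chi_0}$ is the image under $T$ of the regular sections of $\operatorname{Ind}_{\bar Q}^H\chi$.

The Bruhat cells contribute the characters $\nu^{-d/2}$, $\nu^{d/2}$ and, if $U$ is isotropic, $\nu^{1-d/2}$ to the Jacquet module of $\chi_0\rtimes1$. These are distinct, so $J_{Q|\bar Q}$ and $J_{\bar Q|Q}$ are regular at $\chi_0$. By (3), $T^{-1}\doteq r_\sigma(\chi)J_{\bar Q|Q}$ is regular there. Thus $\mathcal G_{\chi_0}$ contains the module $\mathcal G'$ of regular sections of $\chi\rtimes1$.

At $\chi_0$, the source of $J_{Q|\bar Q}$ is the space of smooth densities on $\bar Q\backslash H$, and its target is $C^\infty(Q\backslash H)$. The operator sends a density to the constant function equal to its total mass. So $T$ has a simple pole, and the image of its residue is the space of constants.

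Consequently $\mathfrak m\mathcal G_{\chi_0}\subset\mathcal G'$, and $\mathcal G_{\chi_0}/\mathcal G'$ is the trivial one-dimensional representation of $H$. By (4), the integrals over $\mathcal G'$ span $L_{\rm reg}\mathcal O$. Theorem A gives
$$\mathfrak mL_\pi\subset L_{\rm reg}\mathcal O\subset L_\pi\mathcal O .$$
By Theorem B, the second inclusion is strict exactly when $\operatorname{Hom}_H(\pi,\mathbb C)\neq0$. ∎

### 7.3 Comparison with $GSp_4$

Let $m=5$, and let $E$ be the discriminant algebra of $U$. Then
$$H=\{g\in GL_2(E):\det g\in F^\times\}/F^\times,\qquad SO(U)=E^\times/F^\times.$$
Write $\sigma=\theta^{-1}$. Piatetski-Shapiro's integral attached to $\Phi\in C_c^\infty(E^2)$ is $Z(\chi;v,f_\Phi)$, where
$$f_\Phi(g)=(\chi\nu)(\det g)\int_{E^\times}\Phi((0,\bar a)g)\,\theta_\chi(a)\,d^\times a,\qquad\theta_\chi=\theta\cdot(\chi\nu)\circ N_{E/F}.$$

These are Godement sections for $GL_2(E)$, and they have two standard properties [Ja, §14]. At a dominant parameter, they span the regular sections. An intertwining operator normalized by its $\gamma$-factor acts on them by Fourier transform, up to a monomial. When $E$ is split, this holds for each $GL_2$ factor separately.

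Thus each $T_i$ carries the span of the Godement sections of $I_i$ onto that of $I_{i-1}$. Since $I_j(\chi_0)$ is dominant, the $f_\Phi$ span $\mathcal G_{\chi_0}$. Theorem A therefore gives $L^{PS}(s,\pi,\mu,\theta)=L(s,\pi\times\mu)$.

The regular factor of [PS, We] is defined by the span $\mathcal G'$ of the $f_\Phi$ with $\Phi(0)=0$. Scaling the argument of $\Phi$ by $\bar a$ preserves $\Phi(0)$ and multiplies $f_\Phi$ by $\theta_\chi(a)^{-1}$. Hence
$$(1-\theta_\chi(a)^{-1})\,\mathcal G_{\chi_0}\subset\mathcal G'\qquad(a\in E^\times).$$

If $\theta_{\chi_0}\ne1$, it follows that $\mathcal G'=\mathcal G_{\chi_0}$.

If $\theta_{\chi_0}=1$, take $a$ with $|N_{E/F}a|\ne1$ to get $\mathfrak m\mathcal G_{\chi_0}\subset\mathcal G'$. The Tate integral $f_\Phi(1)$ has a pole of order at most one if $E$ is a field, and at most two if $E$ is split. Its coefficient of that order is a nonzero multiple of $\Phi(0)$. So $\mathcal G_{\chi_0}/\mathcal G'$ is one-dimensional, and $H$ acts on it by $(\chi_0\nu)\circ\det$.

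Theorem B now gives
$$L^{PS}_{\rm ex}(s,\pi,\mu,\theta)=\prod_\rho L(s+\tfrac12,\mu\rho).$$
The product runs over the characters $\rho$ of $F^\times$ with $\rho\circ N_{E/F}=\theta$ and $\operatorname{Hom}_H(\pi,\rho\circ\det)\neq0$. For split $E$, inserting the list of periods from [We, Theorem 1.1] gives the exceptional column of [We, Table 1].
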